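\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gch}{gch}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\band}{\mathrm{band}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
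\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathsf M}

\title[Schubert polynomials and $k$-Schur positivity]{Schubert polynomials and the $k$-Schur positivity of Katalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Guo proved that $K$-$k$-Schur functions are $k$-Schur positive, by showing that certain products of complete symmetric polynomials in the lowering operators act positively on $k$-Schur functions. We prove that every Schubert polynomial acts positively, that this holds with the parameter $t$, and that it holds for a large class of Catalan functions, which allows every root ideal when the weight has distinct parts. We also find the limits of this statement. Only Schubert positive polynomials have this property, and it fails for general partition weights. The $k$-Schur positivity conjecture of Blasiak, Morse and Seelinger for the Katalan functions $K(\Psi;\RC^a(\Psi);\lambda)$ fails for every $a\ge0$, and so does monomial positivity.
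\end{abstract}

\maketitle

\section{Introduction}

We fix an integer $k\ge1$. Lapointe, Lascoux and Morse \cite{LLM} introduced $k$-Schur functions in connection with Macdonald positivity. They are indexed by the partitions $\lambda$ with $\lambda_1\le k$, and Lam \cite{Lam} showed that at $t=1$ they represent the Schubert basis in the homology of the affine Grassmannian of $\mathrm{SL}_{k+1}$. We use the version $s^{(k)}_\lambda(\mathbf x;t)$ proposed by Chen and Haiman \cite{Chen} and developed by Blasiak, Morse, Pun and Summers \cite{BMPS}. It belongs to the family of Catalan functions $H(\Psi;\gamma)$, which depend on a root ideal $\Psi\subseteq\Delta_\ell^+$ and a weight $\gamma\in\ZZ^\ell$.

In $K$-homology the Schubert basis is represented by the $K$-$k$-Schur functions $g^{(k)}_\lambda$ of Lam, Schilling and Shimozono \cite{LSS}. Blasiak, Morse and Seelinger \cite{BMS} placed these among the Katalan functions, which arise from Catalan functions by applying lowering operators $L_j$ to the weight. Namely, Katalan functions are the values at $t=u=1$ of
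\begin{equation}\label{eq:F}
F(\Psi;c;\gamma)=\prod_{j=1}^{\ell}(1-uL_j)^{-c_j}\,H(\Psi;\gamma),
\end{equation}
where $c_j<j$. Bai and Guo \cite[Theorem 1.1]{BG} recently proved that $g^{(k)}_\lambda$ is $k$-Schur positive, as conjectured in \cite{LSS}. They deduce this from the $k$-Schur positivity of \eqref{eq:F} in the case where $t=1$, $0\le c_1\le\cdots\le c_\ell$, and $\Psi$ is the root ideal $\Delta^k(\gamma)$ determined by the weight \cite[Theorem 3.1]{BG}.

We strengthen this result in three ways. We keep the parameter $t$, we allow any Schubert polynomial in the lowering operators, and we no longer tie the root ideal to the weight. Let $\band_i$ be the sum of $\gamma_i$ and the number of positive roots in row $i$ that are not in $\Psi$. Call a polynomial \emph{Schubert positive} if it is a nonnegative integer combination of Schubert polynomials. The remaining notation is explained in Section \ref{sec:prelim}.

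\begin{theorem}\label{thm:main}
Let $\Psi\subseteq\Delta^+_\ell$ be a root ideal and let $\gamma\in\ZZ^\ell$, with $\band_i\le k$ for all $i$. Suppose that $(\Psi,\gamma)$ is admissible in the sense of Definition \ref{def:adm}. This holds under either of the following conditions:
\begin{itemize}
\item[(a)] $\band_1\ge\band_2\ge\cdots\ge\band_\ell$;
\item[(b)] $\gamma$ is a partition, and $\gamma_j>\gamma_{j+1}$ whenever columns $j$ and $j+1$ of $\Psi$ have the same nonzero length.
\end{itemize}
Then for every Schubert positive $f\in\ZZ[w_1,\ldots,w_\ell]$,
\[
f(L_\ell,\ldots,L_1)\,H(\Psi;\gamma)\in\sum_{\nu\in\Par^k_\ell}\ZZ_{\ge0}[t]\cdot s^{(k)}_\nu(\mathbf x;t).
\]
\end{theorem}

Condition (a) holds for all pairs $(\Delta^k(\gamma),\gamma)$ treated in \cite{BG}. Condition (b) holds for every root ideal when $\gamma$ has distinct parts.

\begin{corollary}\label{cor:katalan}
Let $(\Psi,\gamma)$ be as in Theorem \ref{thm:main}, and let $0\le c_1\le\cdots\le c_\ell$. Then the $k$-Schur coefficients of $F(\Psi;c;\gamma)$ lie in $\ZZ_{\ge0}[t,u]$.
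\end{corollary}

Taking $\Psi=\Delta^k(\gamma)$ and $t=1$ recovers \cite[Theorems 1.1 and 3.1]{BG}.

One would like to have Corollary \ref{cor:katalan} for all root ideals and all partitions. In this direction, Blasiak, Morse and Seelinger \cite[Conjecture 2.19(2.17)]{BMS} predicted that the Katalan function $K(\Psi;\RC^a(\Psi);\lambda)$ is $k$-Schur positive for every $a\ge0$, whenever $\lambda$ is a partition and all bands are at most $k$. A counterexample with $a=1$ is given in \cite[Section 5]{BG}. Its vector $c$ is not increasing, so it leaves open both this extension of the corollary and the other values of $a$. Our second theorem settles these questions, and shows that the class of polynomials in Theorem \ref{thm:main} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Set $t=1$.
\begin{itemize}
\item[(i)] If $f\in\ZZ[w_1,\ldots,w_n]$ is not Schubert positive, then there are $\ell\ge n$ and a pair $(\Psi,\gamma)$ satisfying \textup{(a)} such that $f(L_\ell,\ldots,L_{\ell-n+1})H(\Psi;\gamma)$ is not monomial positive.
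\item[(ii)] There are a root ideal $\Psi$, a rectangular partition $\lambda$, and integers $0\le c_1\le\cdots\le c_\ell$ with $c_j<j$, such that the Katalan function $F(\Psi;c;\lambda)|_{u=1}$ is not monomial positive.
\item[(iii)] For every $a\ge0$ there are a root ideal $\Psi$ and a partition $\lambda$ such that $K(\Psi;\RC^a(\Psi);\lambda)$ is not monomial positive.
\end{itemize}
In particular, none of these functions is $k$-Schur positive for any $k$.
\end{theorem}

\begin{remark}
Two special cases of Theorem \ref{thm:main} meet other work. For $f=1$ and partition weights, $k$-Schur positivity is the subject of \cite[Conjecture 1.5]{BMPS2}, several cases of which are proved there. Theorem \ref{thm:sharp} does not bear on that conjecture. For $\Psi=\Delta^k(\lambda)$ and $f$ a Schur polynomial in all $\ell$ variables, the statement follows from coproduct positivity \cite[Corollary D]{Kato2}.
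\end{remark}

Our proof does not use the straightening induction of \cite{BG}. We realize the function in Theorem \ref{thm:main} as the character of a module over $\CC S_r\ltimes\CC[X_1,\ldots,X_r]$, and then apply a positivity criterion for such modules, due to Kato \cite{Kato2} and independently to Bai, Guo, Su and Xiong (see the introduction of \cite{Kato2}). The main step is a vanishing theorem, Proposition \ref{prop:vanish}, on a variant of the varieties that Kato \cite{Kato1} attached to root ideals. For $f=1$ and partition weights, the analogous vanishing is the Chen--Haiman conjecture, proved in \cite{Kato1}.

Section \ref{sec:prelim} collects the definitions. In Section \ref{sec:deduce} we state the existence of the module as Theorem \ref{thm:module} and derive Theorem \ref{thm:main} from it. The module is constructed in Section \ref{sec:module}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:end} has some final comments.

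\section{Catalan and Katalan functions}\label{sec:prelim}

We recall the two families of symmetric functions, and then define admissible pairs.

\subsection{Catalan functions and $k$-Schur functions}

Let $\Delta^+_\ell=\{(i,j)\colon1\le i<j\le\ell\}$, with $(i,j)\preceq(p,q)$ if $p\le i$ and $j\le q$. A \emph{root ideal} is an upper order ideal $\Psi$ of this poset. The root $(i,j)$ lies in row $i$ and column $j$. For $\gamma\in\ZZ^\ell$, put
\[
\nr_i=\#\{j\colon (i,j)\in\Delta_\ell^+\setminus\Psi\},\qquad \rho_i=i+\nr_i+1,\qquad \band_i=\gamma_i+\nr_i,
\]
and let $\col_j$ be the number of roots of $\Psi$ in column $j$. The sequences $\rho$ and $\col$ are weakly increasing, and
\[
(i,j)\in\Psi\iff j\ge\rho_i\iff i\le\col_j .
\]

Let $\mathbb H$ be the linear map sending a Laurent monomial $z^\eta$ to $h_\eta=h_{\eta_1}(\mathbf x)\cdots h_{\eta_\ell}(\mathbf x)$, where $h_d=0$ for $d<0$. The \emph{Catalan function} \cite{BMPS} is
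\begin{equation}\label{eq:H}
H(\Psi;\gamma)=\mathbb H\Bigl(z^\gamma\prod_{i<j}(1-z_i/z_j)\prod_{(i,j)\in\Psi}(1-tz_i/z_j)^{-1}\Bigr).
\end{equation}
The lowering operator $L_j$ subtracts $1$ from $\gamma_j$. Thus applying a power series in the $L_j$ means inserting the same series in the $1/z_j$ into \eqref{eq:H}.

Let $\Par^k_\ell$ be the set of partitions with at most $\ell$ parts, each at most $k$. If $\gamma_i\le k$ and $\gamma_{i+1}\le\gamma_i+1$ for all $i$, then
\[
\Delta^k(\gamma)=\{(i,j)\in\Delta_\ell^+\colon k-\gamma_i+i<j\}
\]
is a root ideal. Its bands $\min(k,\gamma_i+\ell-i)$ are weakly decreasing, so condition (a) holds. For $\lambda\in\Par^k_\ell$, the $k$-Schur function is $s^{(k)}_\lambda(\mathbf x;t)=H(\Delta^k(\lambda);\lambda)$. It is Schur positive \cite{BMPS}, and it equals $s_\lambda$ at $t=0$.

\subsection{Katalan functions and $K$-$k$-Schur functions}

Let $M$ be a multiset on $\{1,\ldots,\ell\}$ in which $j$ has multiplicity $M_j$. By \cite[Proposition 2.2]{BMS} and the computation in \cite[Section 3]{BG}, the \emph{Katalan function} is
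\begin{equation}\label{eq:K}
K(\Psi;M;\gamma)=F(\Psi;c;\gamma)\big|_{t=u=1},\qquad c_j=j-1-M_j .
\end{equation}
For a root ideal $\Phi$, one writes $K(\Psi;\Phi;\gamma)$ when $M_j$ is the length of column $j$ of $\Phi$. In that case $c_j$ counts the $i<j$ with $(i,j)\notin\Phi$. A root of $\Psi$ is \emph{removable} if it is minimal in $\Psi$. Deleting all removable roots gives a root ideal $\RC(\Psi)$, and $\RC^a$ is the $a$-th iterate of this operation.

By \cite[Theorem 2.6]{BMS}, $g^{(k)}_\lambda=K(\Delta^k(\lambda);\Delta^{k+1}(\lambda);\lambda)$. The nonempty rows of $\Delta^{k+1}(\lambda)$ have distinct lengths, so $c$ is weakly increasing. Keeping $t$ in \eqref{eq:K} therefore gives a $t$-analogue of $g^{(k)}_\lambda$ to which Corollary \ref{cor:katalan} applies. For $k=2$ and $\lambda=(1,1,1)$ it is
\[
s^{(2)}_{111}+2s^{(2)}_{11}+t\,s^{(2)}_{2}+s^{(2)}_{1}.
\]

\subsection{Admissible pairs}

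An index $j<\ell$ is a \emph{ceiling} of $\Psi$ if $\col_j=\col_{j+1}>0$. A \emph{run} is a maximal sequence $(i,j),(i+1,j+1),(i+2,j+2),\ldots$ of roots of $\Psi$. The runs partition $\Psi$. A root $(i,j)\in\Psi$ with $j<\ell$ ends its run exactly when $\col_{j+1}\le i$, that is, when $j$ is a ceiling and $i=\col_j$. So the ceilings correspond bijectively to the runs that do not reach column $\ell$. For a ceiling $j$, let $I_j$ be the set of rows met by its run. This is an interval with largest element $\col_j$.

\begin{definition}\label{def:adm}
The pair $(\Psi,\gamma)$ is \emph{admissible} if there is a set $C$ of ceilings such that the numbers
\[
\beta_i=\band_i+\#\{j\in C\colon i\in I_j\}
\]
satisfy $\beta_1\ge\cdots\ge\beta_\ell$, with $\beta_j>\beta_{j+1}$ for every $j\in C$.
\end{definition}

\begin{lemma}\label{lem:adm}
Each of the conditions \textup{(a)} and \textup{(b)} implies admissibility.
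\end{lemma}

\begin{proof}
For (a), take $C=\emptyset$. For (b), let $C$ consist of all ceilings. Row $i$ of $\Psi$ consists of the roots $(i,i+e)$ with $\nr_i<e\le\ell-i$. The run through such a root reaches column $\ell$ if and only if $e>\nr_p$ for $i\le p\le\ell-e$. The inequality $e>\nr_p$ is automatic for $p>\ell-e$. Hence the run fails to reach column $\ell$ exactly when $e\le\max_{p\ge i}\nr_p$. It follows that $\beta_i=\gamma_i+\max_{p\ge i}\nr_p$, which has the required properties.
\end{proof}

For example, let $\ell=6$, $\rho=(3,5,5,5,7,7)$ and $\gamma=(2,2,2,1,1,1)$. The bands are $(3,4,3,1,2,1)$. The ceilings are $3$ and $5$, with $I_3=\{1\}$ and $I_5=\{4\}$. The choice $C=\{3,5\}$ gives $\beta=(4,4,3,2,2,1)$, so the pair is admissible.

\section{Proof of Theorem \ref{thm:main}}\label{sec:deduce}

Let $A_r=\CC S_r\ltimes\CC[X_1,\ldots,X_r]$, graded by $\deg X_a=1$. For a partition $\nu$ of $r$, let $\mathsf S^\nu$ be the irreducible $S_r$-module indexed by $\nu$, with $\mathsf S^{(r)}$ trivial. We let each $X_a$ act on it by zero. A finite-dimensional graded $A_r$-module $\sM=\bigoplus_d\sM_d$ has the graded Frobenius character
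\[
\gch\sM=\sum_{d,\nu}t^d\dim\Hom_{S_r}(\mathsf S^\nu,\sM_d)\,s_\nu .
\]
We call $\sM$ \emph{$k$-bounded} if $\mathrm{Ext}^i_{A_r}(\sM,\mathsf S^\nu)=0$ for all $i$, in all internal degrees, whenever $\nu_1>k$. These modules were introduced by Chen \cite{Chen}. The following statement is proved in Section \ref{sec:module}.

\begin{theorem}\label{thm:module}
Let $(\Psi,\gamma)$ be admissible, with $\gamma_\ell\ge0$ and all bands at most $k$. Let $f\in\ZZ[w_1,\ldots,w_\ell]$ be a Schubert polynomial, and suppose that $r=|\gamma|-\deg f\ge0$. Then there is a $k$-bounded $A_r$-module $\sM$ with
\[
\gch\sM=f(L_\ell,\ldots,L_1)H(\Psi;\gamma).
\]
\end{theorem}

We combine it with the criterion mentioned in the introduction.

\begin{theorem}[{\cite[Corollary B]{Kato2}}]\label{thm:kato}
Let $\sM$ be a finite-dimensional graded $A_r$-module which is $k$-bounded and concentrated in nonnegative degrees. Then $\gch\sM$ is a $\ZZ_{\ge0}[t]$-linear combination of the functions $s^{(k)}_\nu(\mathbf x;t)$.
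\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion about (a) and (b) is Lemma \ref{lem:adm}. Schubert polynomials are monomial positive, so those occurring in $f$ involve only $w_1,\ldots,w_\ell$. We may thus assume that $f$ is a Schubert polynomial. If $\gamma_\ell<0$ or $|\gamma|<\deg f$, then the function is zero by \eqref{eq:H}. Otherwise it is the character of the module in Theorem \ref{thm:module}. It involves no negative power of $t$, so Theorem \ref{thm:kato} applies. Only Schur functions with at most $\ell$ rows occur in \eqref{eq:H}. Since $s^{(k)}_\nu$ is Schur positive and contains $s_\nu$, every $\nu$ in the expansion lies in $\Par^k_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:katalan}]
With $c_0=0$, we have
\[
\prod_{j=1}^\ell(1-uL_j)^{-c_j}=\prod_{j=1}^\ell\Bigl(\sum_{d\ge0}u^dh_d(L_\ell,\ldots,L_j)\Bigr)^{c_j-c_{j-1}}.
\]
Each $h_d(w_1,\ldots,w_p)$ is a Schubert polynomial, and products of Schubert polynomials are Schubert positive \cite{Man}. Now apply Theorem \ref{thm:main} to the coefficient of each power of $u$.
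\end{proof}

\section{Proof of Theorem \ref{thm:module}}\label{sec:module}

We work over $\CC$. We first prove three general lemmas on iterated projective bundles, and then apply them to a variety built from $\Psi$ and $f$.

\subsection{Linear towers}

Consider a sequence $Y=Y_s\to\cdots\to Y_1\to Y_0=\mathrm{pt}$, where $Y_a$ is the bundle of rank one quotients of a vector bundle $E_a$ on $Y_{a-1}$. Let $\cO_a(1)$ be the tautological quotient. We omit pullbacks from the notation.

For a closed subscheme $X\subseteq Y_a$, let $\cP_d(X)$ be the smallest class of perfect complexes on $X$ which contains every tensor product of at most $d$ factors taken from $\cO_1(1),\ldots,\cO_a(1)$, and which is closed under quasi-isomorphisms, shifts, cones and direct summands. For $d<0$ it consists of the exact complexes. Clearly $\cP_d\otimes\cP_e\subseteq\cP_{d+e}$. If a vector bundle $E$ lies in $\cP_1$, then the Schur functor $\mathbb S_\nu E$ lies in $\cP_{|\nu|}$, because it is a summand of a tensor power.

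We call the tower \emph{linear} if $E_a\in\cP_1(Y_{a-1})$ for all $a$. We call a line bundle $\cN$ on $X$ \emph{$d$-acyclic} if $R\Gamma(X,\cN\otimes G)=0$ for all $G\in\cP_{d-1}(X)$. It suffices to test this on the generators of $\cP_{d-1}(X)$.

\begin{lemma}\label{lem:tower}
On a linear tower $Y$, the line bundle $\cN_Y=\bigotimes_a\cO_a(1-\rk E_a)$ is $(\dim Y)$-acyclic.
\end{lemma}

\begin{proof}
Let $\phi\colon Y_a\to Y_{a-1}$ be the projection, and let $p=\rk E_a-1$. For $j\ge0$, the complex $R\phi_*\cO_a(j-p)$ is $\Sym^{j-p}E_a$ if $j\ge p$, and is zero otherwise. Hence $G\mapsto R\phi_*(G\otimes\cO_a(-p))$ maps $\cP_d(Y_a)$ into $\cP_{d-p}(Y_{a-1})$. The composite of these functors maps $\cP_{\dim Y-1}(Y)$ into $\cP_{-1}(\mathrm{pt})$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\cN$ be $d$-acyclic on $X$. Let $W\in\cP_1(X)$ be a vector bundle of rank $e$ with a regular section, and let $X'$ be its zero scheme, possibly empty. Put $\cN'=\cN\otimes\det W$. Then
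\[
R\Gamma(X,\cN'\otimes G)\cong R\Gamma(X',\cN'\otimes G)\qquad\text{for all }G\in\cP_{d-e}(X),
\]
and $\cN'$ is $(d-e)$-acyclic on $X'$.
\end{lemma}

\begin{proof}
The Koszul complex
\[
0\to\cO_X\to W\to\cdots\to\textstyle\bigwedge^{e-1}W\to\det W\to\det W|_{X'}\to0
\]
is exact. For $j<e$ we have $\bigwedge^jW\otimes G\in\cP_{d-1}(X)$. So tensoring with $\cN\otimes G$ gives the isomorphism. If $G\in\cP_{d-e-1}(X)$, then its left side is zero, and the last claim follows.
\end{proof}

The next lemma is modelled on the way in which the vanishing of negative twists controls the cohomology of an Ulrich sheaf \cite{ES}.

\begin{lemma}\label{lem:generic}
Let $\cN$ be $d$-acyclic on $X$, where $\dim X\le d$. If $G_1,\ldots,G_d\in\cP_1(X)$ are globally generated vector bundles, then $H^i(X,\cN\otimes G_1\otimes\cdots\otimes G_d)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Given finitely many points of $X$, a general map $\varphi_a\colon\cO_X^{\rk G_a}\to G_a$ is invertible at all of them. So we can choose $\varphi_1,\ldots,\varphi_d$ in turn such that the locus where $\varphi_1,\ldots,\varphi_a$ are all singular has dimension at most $d-a$. Regard $\varphi_a$ as a complex in degrees $-1$ and $0$, and let $B^\bullet$ be the tensor product of these $d$ complexes. It is exact wherever some $\varphi_a$ is invertible. Its cohomology sheaves therefore have finite support, and they lie in degrees at most $0$. Hence $\cN\otimes B^\bullet$ has no hypercohomology in positive degrees.

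On the other hand, $B^j\in\cP_{d-1}(X)$ for $j<0$. So this hypercohomology equals the cohomology of $\cN\otimes B^0=\cN\otimes G_1\otimes\cdots\otimes G_d$.
\end{proof}

\subsection{Construction of the module}

Let $\Psi,\gamma,f,r$ be as in Theorem \ref{thm:module}, and let $C$ and $\beta$ be as in Definition \ref{def:adm}. Fix an integer $N>\max(k,\ell,\beta_1)$. Let $e_1,\ldots,e_N$ be the standard basis of the free module $\CC[T]^N$. Let $Z$ be the variety of chains of subspaces
\[
U_1\subset\cdots\subset U_{\ell+1}=\CC[T]^N,\qquad \dim U_{i+1}/U_i=1,\qquad TU_{\rho_i}\subseteq U_i .
\]
For $N=\ell$, and up to conventions, such varieties appear in \cite{Kato1}. Since $\rho_i>i$, each $U_i$ is a submodule. On $Z$ we have the vector bundles
\[
V=U_{\ell+1}/U_1,\qquad V_i=U_i/U_1,\qquad\cL_i=V_{i+1}/V_i .
\]
The bundle $V$ is globally generated and carries the endomorphism $T$.

Choose $U_\ell,U_{\ell-1},\ldots,U_1$ in this order. As $\rho$ is weakly increasing, $TU_{\rho_i}$ is already contained in $U_{i+1}$. So the choice of $U_i$ is the choice of a rank one quotient $\cL_i$ of
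\[
E_i=U_{i+1}/TU_{\rho_i},\qquad\rk E_i=N-\nr_i .
\]
There are exact sequences
\begin{equation}\label{eq:E}
\begin{gathered}
0\to E_i\to U_{\ell+1}/TU_{\rho_i}\to U_{\ell+1}/U_{i+1}\to0,\\
0\to U_{\ell+1}/U_{\rho_i}\xrightarrow{\,T\,}U_{\ell+1}/TU_{\rho_i}\to\cO^N\to0 .
\end{gathered}
\end{equation}
Hence $Z$ is a linear tower.

We shall use the following coordinates. Let $\widetilde Z\to Z$ be the bundle of bases $b_1,\ldots,b_\ell$ of $V$ with $b_i\in V_{i+1}$. Write $Tb_j=\sum_iT_{ij}b_i$, and write the image of $e_a$ in $V$ as $\sum_iv_{ia}b_i$. The conditions $TU_{\rho_i}\subseteq U_i$ say that $T_{ij}=0$ unless $(i,j)\in\Psi$. This identifies $\widetilde Z$ with the open subset of the affine space with coordinates
\begin{equation}\label{eq:coord}
T_{ij}\quad((i,j)\in\Psi),\qquad v_{ia}\quad(1\le i\le\ell,\ 1\le a\le N)
\end{equation}
on which the induced map $\CC[T]^N\to\CC^\ell$ is onto. The inverse map takes for $U_i$ the preimage of the span of the first $i-1$ coordinate vectors.

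We now bring in $f$. For a polynomial $g$ in $y_1,\ldots,y_\ell$, put
\begin{equation}\label{eq:dd}
\partial_ig=\frac{g-g|_{y_i\leftrightarrow y_{i+1}}}{y_{i+1}-y_i}.
\end{equation}
The permutation indexing $f$ has no descent after position $\ell$. Sorting its first $\ell$ values into decreasing order gives a permutation with weakly decreasing code, whose Schubert polynomial is the monomial with that exponent \cite{Man}. Therefore
\begin{equation}\label{eq:schub}
f(y_\ell,\ldots,y_1)=\partial_{i_1}\cdots\partial_{i_q}\,y^\mu
\end{equation}
for some $0\le\mu_1\le\cdots\le\mu_\ell$ and $i_1,\ldots,i_q<\ell$, where $\deg f=|\mu|-q$.

Let $Y\to Z$ be the corresponding Bott--Samelson bundle. It parametrizes complete flags $V^{(1)}_\bullet,\ldots,V^{(q)}_\bullet$ in $V$ such that $V^{(a)}_j=V^{(a-1)}_j$ for $j\ne i_a+1$, where $V^{(0)}_\bullet=V_\bullet$. Its $a$-th step is the choice of the rank one quotient
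\[
\cK_a=V^{(a)}_{i_a+2}/V^{(a)}_{i_a+1}\qquad\text{of}\qquad V^{(a-1)}_{i_a+2}/V^{(a-1)}_{i_a}.
\]
By induction on $a$, every $V^{(a)}_j$ lies in $\cP_1$. So $Y$ is again a linear tower. Write $\cL^\eta=\bigotimes_i\cL_i^{\eta_i}$, and define line bundles on $Y$ by
\[
\cD=\bigotimes_{i=1}^\ell\bigl(V^{(q)}_{i+1}/V^{(q)}_i\bigr)^{\mu_i},\qquad
\cF=\cL^{-\gamma}\otimes\cK_1^{-1}\otimes\cdots\otimes\cK_q^{-1}\otimes\cD .
\]
With $\mu_0=0$ we have $\cD=\bigotimes_j\det(V/V^{(q)}_j)^{\mu_j-\mu_{j-1}}$. Thus $\cD$ is a direct summand of a tensor product of $|\mu|$ globally generated bundles in $\cP_1$. Setting $m_i=N-1-\band_i\ge0$, we find
\begin{equation}\label{eq:count}
\cF=\cN_Y\otimes\cL^m\otimes\cD,\qquad\dim Y=|m|+|\gamma|+q=|m|+|\mu|+r .
\end{equation}

Our module is
\[
\sM=H^0(Y,\cF\otimes V^{\otimes r}).
\]
The group $S_r$ permutes the factors $V$, and $X_a$ acts by $T$ on the $a$-th factor. Let $\CC^*$ act on $\CC[T]^N$ so that $T^de_a$ has weight $d$. It then acts on $Y$ and on all the bundles above, and $T$ raises weights by one. This makes $\sM$ a finite-dimensional graded $A_r$-module.

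\subsection{Proof of Theorem \ref{thm:module}}

The theorem follows from the three propositions below. Admissibility enters through the first one.

\begin{proposition}\label{prop:vanish}
We have $H^i(Y,\cF\otimes V^{\otimes r})=0$ for $i>0$.
\end{proposition}

\begin{proof}
We absorb the factor $\cL^m$ in \eqref{eq:count} by cutting $Y$ with two regular sections. Both are pulled back from $Z$. As $Y\to Z$ is flat and $\widetilde Z\to Z$ is faithfully flat, regularity can be checked in the coordinates \eqref{eq:coord}.

Put $p_0=0$ and $p_i=N-1-\beta_i$. Then $0\le p_1\le\cdots\le p_\ell$, and $p_\ell<N$ because $\beta_\ell=\gamma_\ell\ge0$. The vectors $e_a$ with $p_{i-1}<a\le p_i$, viewed in $V/V_i$, give a section of
\[
W'=\bigoplus_{i=1}^\ell(V/V_i)^{\oplus(p_i-p_{i-1})},\qquad\det W'=\cL^{p}.
\]
Its components are the coordinates $v_{sa}$ with $a\le p_s$, so it is regular. Let $X'\subseteq Y$ be its zero scheme.

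For $j\in C$, put $a(j)=p_{j+1}$. By admissibility $a(j)>p_j$, so the numbers $a(j)$ are distinct. On $X'$ the vector $e_{a(j)}$ lies in $V_{j+1}$, and hence $Te_{a(j)}$ lies in $V_{\col_j+1}$. The vectors $Te_{a(j)}$ thus give a section over $X'$ of
\[
W''=\bigoplus_{j\in C}V_{\col_j+1}/V_{\min I_j}.
\]
By the definition of $\beta$, we have $\det W'\otimes\det W''=\cL^m$. The components of this section are the quadrics
\begin{equation}\label{eq:quadric}
\sum_{s=\rho_i}^{j}T_{is}\,v_{s,a(j)}\qquad(j\in C,\ i\in I_j).
\end{equation}
None of the variables in \eqref{eq:quadric} was set to zero on $X'$, since $a(j)>p_j\ge p_s$.

We claim that the quadrics form a regular sequence. Put $\delta_j=j-\col_j$. Give $T_{is}$ the weight $-(s-i)^2$, give $v_{s,a(j)}$ the weight $2\delta_js$, and give the other variables the weight $0$. Add one constant to all weights to make them positive, and refine the result to a monomial order. Up to a quantity independent of $s$, the $s$-th term of \eqref{eq:quadric} has weight $-(s-i-\delta_j)^2$. The root $(i,i+\delta_j)$ lies in the run of the ceiling $j$, so $\rho_i\le i+\delta_j\le j$. Hence the leading monomial of \eqref{eq:quadric} is
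\[
T_{i,\,i+\delta_j}\;v_{i+\delta_j,\,a(j)} .
\]
These monomials are pairwise coprime, because distinct runs are disjoint and the $a(j)$ are distinct. The claim follows by \cite[Proposition 15.15]{Eis}.

Let $X''\subseteq X'$ be the zero scheme of the second section. By \eqref{eq:count}, $\dim X''\le|\mu|+r$. By Lemma \ref{lem:tower} and two applications of Lemma \ref{lem:cut}, the line bundle $\cN_Y\otimes\cL^m$ is $(|\mu|+r)$-acyclic on $X''$, and
\[
H^i(Y,\cF\otimes V^{\otimes r})\cong H^i(X'',\cN_Y\otimes\cL^m\otimes\cD\otimes V^{\otimes r}).
\]
Finally, $\cD\otimes V^{\otimes r}$ is a summand of a tensor product of $|\mu|+r$ globally generated bundles in $\cP_1$. So Lemma \ref{lem:generic} gives the vanishing.
\end{proof}

\begin{proposition}\label{prop:char}
We have $\gch\sM=f(L_\ell,\ldots,L_1)H(\Psi;\gamma)$.
\end{proposition}

\begin{proof}
Let $\nu$ be a partition of $r$. By Schur--Weyl duality and Proposition \ref{prop:vanish}, the coefficient of $s_\nu$ in $\gch\sM$ is the $\CC^*$-equivariant Euler characteristic of $\cF\otimes\mathbb S_\nu V$. We compute it in equivariant $K$-theory, one step of the tower at a time.

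Let $y^{(a)}_i$ be the class of $V^{(a)}_{i+1}/V^{(a)}_i$, and let $y_i=y_i^{(0)}$. Every polynomial $g$ can be written as $g_0+y_{i+1}\partial_ig$, where $g_0$ and $\partial_ig$ are symmetric in $y_i,y_{i+1}$. The $a$-th step of $Y\to Z$ pushes $\cK_a^{-1}$ to $0$ and $\cO$ to $\cO$. So it pushes $[\cK_a]^{-1}g(y^{(a)})$ to $(\partial_{i_a}g)(y^{(a-1)})$. By \eqref{eq:schub}, the pushforward of $\cF\otimes\mathbb S_\nu V$ to $Z$ is
\[
\Theta=y^{-\gamma}f(y_\ell,\ldots,y_1)\,s_\nu(y_1,\ldots,y_\ell).
\]

Every exponent of $y_i$ in $\Theta$ is at least $-\gamma_i\ge1-\rk E_i$. For such exponents $e$, forgetting $U_i$ pushes $y_i^e$ to $[\Sym^eE_i]$, read as zero for $e<0$. By \eqref{eq:E},
\[
[E_i]=N+t\sum_{j\ge\rho_i}y_j-\sum_{j>i}y_j .
\]
So $[\Sym^eE_i]$ is the constant term in $y_i$ of
\[
y_i^e\,(1-1/y_i)^{-N}\prod_{j>i}(1-y_j/y_i)\prod_{j\ge\rho_i}(1-ty_j/y_i)^{-1}.
\]
This is a polynomial in the remaining variables, so the bounds on their exponents persist. We apply this for $i=1,\ldots,\ell$ in turn. Since $\Theta$ is homogeneous of degree zero, the factors $(1-1/y_i)^{-N}$ contribute only their constant term $1$. The Euler characteristic is therefore the constant term of
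\[
\Theta\,\prod_{i<j}(1-y_j/y_i)\prod_{(i,j)\in\Psi}(1-ty_j/y_i)^{-1}.
\]
For $\eta\in\ZZ^\ell$, the constant term of $y^{-\eta}s_\nu(y)$ is the coefficient of $s_\nu$ in $h_\eta$. Setting $z_i=1/y_i$ and comparing with \eqref{eq:H} completes the proof.
\end{proof}

\begin{proposition}\label{prop:bounded}
The module $\sM$ is $k$-bounded.
\end{proposition}

\begin{proof}
Let $\nu$ be a partition of $r$ with $\nu_1>k$. We have
\[
\mathrm{Ext}^i_{A_r}(\sM,\mathsf S^\nu)=\Hom_{S_r}\bigl(\mathrm{Tor}_i^{\CC[X]}(\sM,\CC),\mathsf S^\nu\bigr),
\]
and the Tor groups are computed by the Koszul complex $\sM\otimes\bigwedge^\bullet\CC^r$. Let $B$ be the complex $V\xrightarrow{T}V$ in degrees $-1,0$, and let $S_r$ act on $B^{\otimes r}$ with the usual sign rule. The Koszul complex is obtained by applying $H^0(Y,\cF\otimes-)$ to $B^{\otimes r}$. By Proposition \ref{prop:vanish}, it computes $R\Gamma(Y,\cF\otimes B^{\otimes r})$. Put $\mathbb S_\nu B=\Hom_{S_r}(\mathsf S^\nu,B^{\otimes r})\in\cP_r(Y)$. We have to show that $R\Gamma(Y,\cF\otimes\mathbb S_\nu B)=0$.

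The vectors $e_{k+2},\ldots,e_N$ give a section of $V^{\oplus(N-k-1)}$. It is regular, since its components are distinct coordinates in \eqref{eq:coord}. Let $X$ be its zero scheme. We can write $\cL^m=(\det V)^{N-k-1}\otimes\cL^{m'}$, where $m'_i=k-\band_i\ge0$. So \eqref{eq:count} and Lemmas \ref{lem:tower} and \ref{lem:cut} give
\[
R\Gamma(Y,\cF\otimes\mathbb S_\nu B)\cong R\Gamma(X,\cF\otimes\mathbb S_\nu B),
\]
and $R\Gamma(X,\cF\otimes G)=0$ for all $G\in\cP_{r-1}(X)$. It remains to prove that $\mathbb S_\nu B\in\cP_{r-1}(X)$.

On $X$ the vectors $e_1,\ldots,e_{k+1}$ generate $V$ over $\CC[T]$. Together with $T$ they give an exact sequence
\[
0\to E\to V\oplus\cO^{k+1}\to V\to0 .
\]
Thus $E\in\cP_1(X)$ is a bundle of rank $k+1$ with trivial determinant, and $B$ is quasi-isomorphic to the complex $B'=[E\to\cO^{k+1}]$. For $a<r$, the term of $\mathbb S_\nu B'$ in degree $-a$ is a summand of a sum of copies of $E^{\otimes a}$, so it lies in $\cP_{r-1}(X)$. The term in degree $-r$ is $\mathbb S_{\nu'}E$, where the conjugate partition $\nu'$ has $\nu_1$ rows. It is zero if $\nu_1>k+1$. If $\nu_1=k+1$, then $\mathbb S_{\nu'}E\cong\det E\otimes\mathbb S_\kappa E\cong\mathbb S_\kappa E$ with $|\kappa|=r-k-1$. In both cases it lies in $\cP_{r-1}(X)$.
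\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $t=1$. All our examples are detected in the same way: some homogeneous component is negative at $\mathbf x=1^n$, that is, when $n$ variables equal $1$ and the rest equal $0$.

\subsection{An evaluation formula}

Let $\ell=np$. Divide $\{1,\ldots,\ell\}$ into $p$ consecutive intervals $J_1,\ldots,J_p$ of size $n$, called \emph{periods}. Cut each period into intervals called \emph{blocks}, with $J_1$ forming a single block. Let $\bar\jmath$ be the largest element in the block of $j$, and define the root ideal
\begin{equation}\label{eq:periodic}
\Psi=\{(i,j)\in\Delta^+_\ell\colon i\le\bar\jmath-n\}.
\end{equation}
Identify each $J_r$ with $\{1,\ldots,n\}$, and let $G_r\subseteq S_n$ be the Young subgroup preserving its blocks. For a Laurent polynomial $g$ in $x_1,\ldots,x_n$, put
\[
\pi_rg=\sum_{\sigma\in G_r}\sigma\Bigl(g\prod(1-x_b/x_a)^{-1}\Bigr),
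\]
where the product is over all $a<b$ in a common block of $J_r$. This operator is linear over $G_r$-invariants, and $\pi_r1=1$. We write $\int g$ for the value of $\pi_1g$ at $1^n$. By Weyl's dimension formula,
\begin{equation}\label{eq:weyl}
\int x^\eta=\prod_{a<b}\frac{\eta_a-\eta_b+b-a}{b-a}\qquad(\eta\in\ZZ^n).
\end{equation}
The next formula is of the same kind as the rotation formula of Blasiak, Morse and Pun \cite[Theorem 2.3]{BMP}.

\begin{lemma}\label{lem:eval}
Let $g_1,\ldots,g_p$ be Laurent polynomials in $n$ variables, and let $g(z)=\prod_rg_r(z_j\colon j\in J_r)$. For all large $m$, the symmetric function
\[
\mathbb H\Bigl((z_1\cdots z_\ell)^m\,g(z)\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}(1-z_i/z_j)\Bigr)
\]
takes the value $\int g_1\,\pi_2\bigl(g_2\,\pi_3(g_3\cdots\pi_p(g_p))\bigr)$ at $1^n$.
\end{lemma}

\begin{proof}
For large $m$ the argument of $\mathbb H$ is a polynomial $P(z)$. For $e\ge0$ we have
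\[
h_e(x_1,\ldots,x_n)=\sum_ax_a^e\,\omega_a,\qquad\omega_a=\prod_{b\ne a}(1-x_b/x_a)^{-1}.
\]
So in $n$ variables $\mathbb H(P)$ is the sum of $P(x_{\sigma(1)},\ldots,x_{\sigma(\ell)})\prod_j\omega_{\sigma(j)}$ over all maps $\sigma\colon\{1,\ldots,\ell\}\to\{1,\ldots,n\}$.

A term vanishes unless $\sigma(i)\ne\sigma(j)$ whenever $\bar\jmath-n<i<j$. This condition forces $\sigma$ to restrict to a permutation $\sigma_r$ on each $J_r$. For $r\ge2$ it then says that $\sigma_r\{1,\ldots,e\}=\sigma_{r-1}\{1,\ldots,e\}$ whenever $e$ ends a block of $J_r$, that is, $\sigma_r\in\sigma_{r-1}G_r$. In such a term, the factors $1-x_{\sigma(i)}/x_{\sigma(j)}$ with $\bar\jmath-n<i<j$ cancel against $\omega_{\sigma(j)}$. What remains of $\omega_{\sigma(j)}$ is $\prod_{j<j'\le\bar\jmath}(1-x_{\sigma(j')}/x_{\sigma(j)})^{-1}$. Hence the sum equals
\[
(x_1\cdots x_n)^{pm}\,\pi_1\bigl(g_1\,\pi_2(g_2\cdots\pi_p(g_p))\bigr).\qedhere
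\]
\end{proof}

From now on we write $y_a=1/x_a$, $v_a=1-uy_a$ and $D=v_1\cdots v_n$. We shall often use that
\begin{equation}\label{eq:one}
\pi_r(v_1^{e_1}\cdots v_n^{e_n})=1\qquad\text{if }0\le e_a\le\bar a-a\text{ for all }a,
\end{equation}
where $\bar a$ refers to the blocks of $J_r$. To see this, consider a single block of size $d$ and a monomial $y^\eta\ne1$ with $0\le\eta_a\le d-a$. Its image is a ratio of alternants whose numerator has the exponents $d-a-\eta_a$. These are nonnegative and have sum less than $\binom d2$, so two of them coincide and the image is zero.

\subsection{Proof of part (i)}

After enlarging $n$, we may assume that $n\ge2$ and that $f$ is a combination of Schubert polynomials indexed by $S_n$. The homogeneous components of $f$ contribute in different degrees, so we may also assume that $f$ is homogeneous, of degree $d$. A negative Schubert coefficient of $f$ has the form
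\[
\kappa=\partial_{j_1}\cdots\partial_{j_d}\,f(y_n,\ldots,y_1),\qquad 1\le j_r<n,
\]
with $\partial_j$ as in \eqref{eq:dd}.

Take $p=d+1$. For $1\le r\le d$, let $\{j_r,j_r+1\}$ be the only block of $J_{r+1}$ with more than one element. Then $\nr_i=\min(\ell-i,n-1)$, except that $\nr_i=n-2$ when $i$ is at position $j_r+1$ of $J_r$ for some $r\le d$. Put
\[
\gamma_i=m+n-1-\nr_i+\max(n-i,0).
\]
The bands are weakly decreasing. Let $\delta=(n-1,\ldots,1,0)$ and $\delta'=(0,1,\ldots,n-1)$. The monomial $\prod_iz_i^{\gamma_i-m}$ is the product of $x^\delta$ in $J_1$, of $x_{j_r+1}$ in $J_r$ for each $r\le d$, and of $x^{\delta'}$ in $J_p$. The lowering operators contribute $f(y_n,\ldots,y_1)$ in $J_p$.

For $j=j_r$ we have $\pi_{r+1}g=\partial_j(y_{j+1}g)$, and $y_{j+1}x^{\delta'}$ is symmetric in $x_j,x_{j+1}$. Therefore
\[
x_{j+1}\,\pi_{r+1}(x^{\delta'}g)=x^{\delta'}\partial_jg .
\]
By Lemma \ref{lem:eval}, for large $m$ the value of $f(L_\ell,\ldots,L_{\ell-n+1})H(\Psi;\gamma)$ at $1^n$ is $\int\kappa\,x^{\delta+\delta'}=\kappa<0$. \qed

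\subsection{Proof of parts (ii) and (iii)}

Here every period but the first is cut into two blocks, of sizes $d$ and $n-d$. Let $G=S_d\times S_{n-d}$, and let $\pi$ be the corresponding operator. From the definitions,
\begin{equation}\label{eq:coset}
\pi_1g=\sum_{\sigma\in S_n/G}\sigma\Bigl(\pi(g)\prod_{a\le d<b}(1-x_b/x_a)^{-1}\Bigr),
\end{equation}
so $\pi_1\pi=\pi_1$. Let $\mu\in\ZZ^\ell$ be weakly decreasing, and let $c\in\ZZ_{\ge0}^\ell$. Let $g_r$ be the part of $z^\mu\prod_j(1-u/z_j)^{-c_j}$ that belongs to $J_r$, and put
\[
\Xi(u)=\int\pi(g_1)\cdots\pi(g_p).
\]
By \eqref{eq:weyl}, this power series converges for $|u|<1$. Fix $s$, and let $\lambda=\mu+(m,\ldots,m)$. By Lemma \ref{lem:eval}, for large $m$ the coefficient $[u^s]\Xi$ is the value at $1^n$ of the component of degree $|\lambda|-s$ of $F(\Psi;c;\lambda)|_{u=1}$. Hence, in each case, \emph{it suffices to find $u\in(0,1)$ with $\Xi(u)<0$}.

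\begin{proof}[Proof of \textup{(ii)}]
Take $n=6$, $d=2$, $p=8$ and $\mu=0$. Let $c_j=2(r-1)$ for $j\in J_r$, except that $c_j=2(r-2)$ when $r\ge2$ and $j$ is the first element of $J_r$. Then $c$ is weakly increasing and $0\le c_j<j$. We have $g_1=1$, and $g_r=D^{-2(r-1)}v_1^2$ for $r\ge2$. Since $\pi(y_1)=0$ and $\pi(y_1^2)=-y_1y_2$, we get $\pi(v_1^2)=1-u^2y_1y_2$. By \eqref{eq:weyl}, the values of $\int(y_1y_2)^j$ for $j=0,1,\ldots,7$ are $1,0,0,0,0,0,1,15$. Hence
\[
\Xi(u)=\int D^{-56}(1-u^2y_1y_2)^7=\frac{1+7u^{12}-15u^{14}}{(1-u)^{336}},
\]
which is negative for $u$ close to $1$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} for $a\ge1$]
Take an even $n\ge a+2$, and let $d=1$, $p=n+1$ and $\mu=0$. The removable roots of \eqref{eq:periodic} are $((r-1)n+1,rn+1)$ and $(rn,rn+2)$, for $1\le r<p$. A root $(i,j)$ lies in $\RC^a(\Psi)$ exactly when some removable root $(i_0,j_0)\preceq(i,j)$ satisfies $j-i\ge j_0-i_0+a$.

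In column $rn+1$, only the removable root is lost. Indeed, for $r\ge2$ the next root $((r-1)n,rn+1)$ lies $n-1\ge a$ steps above $((r-1)n,(r-1)n+2)$. In column $j=rn+s$ with $2\le s\le n$, a root $(i,j)$ survives exactly when $j-i\ge a+2$. So the vector $c$ attached to $\RC^a(\Psi)$ is given by $c_j=j-1$ for $j\le n$, and by
\[
c_{rn+1}=n,\qquad c_{rn+s}=\max(s-1,a+1)\qquad(r\ge1,\ 2\le s\le n).
\]
Since $0\le n-1-c_{rn+s}\le n-s$, identity \eqref{eq:one} gives $\pi(g_1)=D^{1-n}v_1^{n-1}$, and $\pi(g_r)=D^{1-n}v_1^{-1}$ for $r\ge2$. By \eqref{eq:weyl} and the parity of $n$, we have $\int y_1^j=-\binom{j-1}{n-1}$ for $j\ge1$. Hence
\[
\Xi(u)=\int D^{1-n^2}v_1^{-1}=(1-u)^{n-n^3}\Bigl(1-\frac{u^n}{(1-u)^n}\Bigr),
\]
which is negative for $u>1/2$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} for $a=0$]
Take $n=10$ and $d=5$, and leave $p$ free. Let $\mu_j=1-r$ for $j\in J_r$, except that $\mu_j=-r$ at the last element of $J_r$. Here $c_j=9-(\bar\jmath-j)$. Put
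\[
\xi=v_1^4v_2^3v_3^2v_4\cdot v_6^4v_7^3v_8^2v_9,\qquad\theta=v_6v_7v_8v_9v_{10}.
\]
Then $g_r=(y_1\cdots y_{10})^{r-1}D^{-9}y_{10}\,\xi$, with an extra factor $(v_1\cdots v_5)^5$ when $r=1$. By \eqref{eq:one}, $\pi(\xi)=1$ and $\pi(v_{10}\xi/\theta)=1$. As $uy_{10}=1-v_{10}$, it follows that $u\,\pi(y_{10}\xi)=1-\theta$. So for $0<u<1$, the sign of $\Xi(u)$ is that of
\[
\phi_p=\int(v_1\cdots v_5)^5(1-\theta)^p .
\]
Note that $\phi_0=1$, by \eqref{eq:one} for $\pi_1$.

We rewrite $\phi_p$ by inserting the identity
\[
\frac{v_i}{1-x_j/x_i}=\frac{1-v_j}{1-v_j/v_i}\qquad(i\le5<j)
\]
into \eqref{eq:coset}. This shows that $\pi_1\bigl((v_1\cdots v_5)^5(1-\theta)^p\bigr)$ is obtained from the polynomial
\[
\pi_1\Bigl((1-x_6\cdots x_{10})^p\prod_{j>5}(1-x_j)^5\Bigr)
\]
by substituting $v$ for $x$. At $x=1^n$ every $v_i$ equals $\varepsilon=1-u$. Since $\pi_1$ preserves degrees,
\[
\phi_p=\int(1-\varepsilon^5x_6\cdots x_{10})^p\prod_{j>5}(1-\varepsilon x_j)^5 .
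\]

By \eqref{eq:weyl}, the functional $\int$ is a fixed linear combination of partial derivatives at $1^n$. Near that point $|1-\varepsilon^5x_6\cdots x_{10}|<1$, so we may sum under $\int$. For $e=0,1,2$ this gives
\[
\Sigma_e:=\sum_{p\ge0}\binom{p+e}{e}\phi_p=\varepsilon^{-5(e+1)}\int(x_6\cdots x_{10})^{-e-1}\prod_{j>5}(1-\varepsilon x_j)^5 .
\]
By \eqref{eq:weyl}, as $\varepsilon\to0$ the numbers $\varepsilon^5\Sigma_0$, $\varepsilon^{10}\Sigma_1$, $\varepsilon^{15}\Sigma_2$ tend to $252$, $19404$, $731808$.

Suppose that $\phi_p\ge0$ for all $p\ge1$ and all $u\in(0,1)$. Since $(p+1)^2\le2\binom{p+2}2$, the Cauchy--Schwarz inequality gives $\Sigma_1^2\le2\Sigma_0\Sigma_2$. Letting $\varepsilon\to0$, we contradict
\[
19404^2=376515216>368831232=2\cdot252\cdot731808 .
\]
Hence $\Xi(u)<0$ for some $p\ge1$ and some $u\in(0,1)$.
\end{proof}

The last assertion of Theorem \ref{thm:sharp} holds because $k$-Schur functions are Schur positive.

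\section{Concluding remarks}\label{sec:end}

The example for Theorem \ref{thm:sharp}(ii) has a geometric source. The value $1+7-15=-7$ of its numerator at $u=1$ is the Euler characteristic of the structure sheaf of a curve of genus $8$, namely the intersection of seven general hyperplanes in the Grassmannian of planes in $\CC^6$. Each hyperplane comes from a ceiling of $\Psi$ at which the weight has equal parts, which is the configuration excluded by condition (b).

Two questions remain open here. Theorems \ref{thm:main} and \ref{thm:sharp}(i) determine exactly which polynomials act positively on all admissible pairs, but we do not determine exactly on which pairs all Schubert polynomials act positively. Also, our proof gives no combinatorial rule for the coefficients in Theorem \ref{thm:main}.

\end{document}
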